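\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\G{\boldsymbol G}
\newcommand\Gc{\boldsymbol G^{\mathrm c}}
\newcommand\M{\boldsymbol M}
\newcommand\T{\boldsymbol T}
\newcommand\SIGMA{\boldsymbol\sigma}
\newcommand\TAU{\boldsymbol\tau}
\newcommand\dc{d_{k,\mathrm{cond}}}
\newcommand\dk{d_{k-\mathrm{col}}}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\Bal{\mathrm{Bal}}
\newcommand\edge{\mathrm{edge}}
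\newcommand\bck[1]{\left\langle #1\right\rangle}
\newcommand\TV[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand\whp{w.h.p.}

\begin{document}

\title{The exact range of local convergence of random graph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw a uniformly random $k$-coloring of the random graph $\G(n,m)$ of average degree $d$, conditioned on being $k$-colorable. Below the condensation threshold $\dc$ this coloring is known to look locally like the uniform coloring of a Galton--Watson tree, and the colors of random vertices are asymptotically independent. We prove for every $k\geq3$ and every $d>0$ that each of these two statements holds \emph{if and only if} $d\leq\dc$. This settles the critical case and confirms the prediction from statistical physics that long-range correlations are present at every degree beyond $\dc$. The proof also shows that for every $k\geq3$ the $k$-colorability threshold is strictly greater than $\dc$.
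\end{abstract}

\maketitle

\section{Introduction and results}

\noindent{\em
Throughout, $k\geq3$ and $d>0$ are fixed and $m=m(n)$ is any integer sequence with $2m/n\to d$. We write $\G=\G(n,m)$ for a uniformly random graph on $[n]=\{1,\ldots,n\}$ with $m$ edges, and $\Gc=\Gc(n,m)$ for $\G$ conditioned on being $k$-colorable. An event occurs ``\whp'' if its probability tends to one as $n\to\infty$.}

\subsection{Background and motivation}
A bounded neighborhood of a typical vertex of $\G$ is a tree, and a random coloring of a tree is easy to describe. How much of this description survives when the coloring has to extend to all of $\G$?

The answer is tied to the number $Z(\G)$ of $k$-colorings. Its expectation is $\exp(n\Phi(d)+o(n))$, where
$$\Phi(d)=\ln k+\frac d2\ln(1-1/k).$$
The degree from which on the expectation overshoots exponentially is the \emph{condensation threshold}
$$\dc=\inf\Big\{d>0:\limsup_{n\to\infty}\Erw[Z(\G)^{1/n}]<\exp(\Phi(d))\Big\}.$$
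It was determined for large $k$ in~\cite{Cond} and for all $k\geq3$ in~\cite{CKPZ}. The cavity method predicts that the colors of distant vertices decorrelate for $d<\dc$, and that they stay correlated at every degree between $\dc$ and the $k$-colorability threshold~\cite{pnas,ZK}.

The first half of the prediction is a theorem. After earlier work on smaller degrees~\cite{GM,MRT}, Coja-Oghlan, Efthymiou and Jaafari~\cite{CEJ} proved it for $k$ above a large constant $k_0$. They obtained it in the stronger form of local weak convergence to the uniformly colored Galton--Watson tree. Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} later proved decorrelation and local convergence for all $k\geq3$ and $d<\dc$.

The second half, which is recorded as a conjecture in~\cite[Section~1.2]{CEJ}, is less well understood. The closest result that we know of concerns the Potts antiferromagnet at positive temperature and other models with soft constraints. There the condensation threshold is the infimum of the degrees at which correlations persist along a subsequence~\cite{Charting}. A statement of this type yields correlations at some degrees arbitrarily close to the threshold, but not at any given degree. For a different problem, random regular NAE-SAT with long clauses, Sly and Sohn~\cite{SlySohn} identified the local limit in the condensed phase. None of these results covers colorings at $d=\dc$, where the results of~\cite{Cond,CKPZ,CKM} do not even guarantee that $\G$ is $k$-colorable.

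This paper settles all degrees $d\geq\dc$, for all $k\geq3$.

\subsection{Results}
We use the framework of~\cite{CEJ}. Let $\cG_k$ be the space of isomorphism classes of rooted, connected, locally finite $k$-colored graphs. Two of its elements are at distance at most $2^{-\omega}$ if they agree up to depth $\omega$. Spaces $\cP(\cdot)$ of probability measures carry the weak topology.

For a finite $k$-colorable graph $G$ let $\mu_G$ be the uniform distribution on the set $\cS(G)$ of its $k$-colorings. Given vertices $v_1,\ldots,v_l$, draw a coloring from $\mu_G$ and consider the $l$ colored components rooted at $v_1,\ldots,v_l$. Call their joint law $\lambda(G,v_1,\ldots,v_l)\in\cP(\cG_k^l)$. Let $\boldsymbol\lambda^l_{n,m,k}\in\cP(\cP(\cG_k^l))$ be the distribution of $\lambda(\Gc,v_1,\ldots,v_l)$ for independent uniform $v_1,\ldots,v_l\in[n]$.

A rooted tree $T$ can be colored by giving the root a uniform color and each further vertex a uniform color other than that of its parent. Call the resulting law $\lambda(T)\in\cP(\cG_k)$. Let $\boldsymbol\vartheta^l_{d,k}$ be the distribution of $\bigotimes_{i\leq l}\lambda(\T^i)$, where the $\T^i$ are independent Galton--Watson trees with offspring distribution $\mathrm{Po}(d)$.\footnote{In~\cite{CEJ} isomorphisms also preserve an order of the vertices. Our proofs apply with either convention.}

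\begin{theorem}\label{Thm_main}
For all $k\geq3$, $d>0$ and $l\geq1$,
$$\lim_{n\to\infty}\boldsymbol\lambda^l_{n,m,k}=\boldsymbol\vartheta^l_{d,k}\qquad\mbox{if and only if}\qquad d\leq\dc.$$
If $d>\dc$, then no subsequence of $(\boldsymbol\lambda^l_{n,m,k})_n$ converges to $\boldsymbol\vartheta^l_{d,k}$.
\end{theorem}

There is no upper bound on $d$ here: the theorem includes degrees at which $k$-colorability is exponentially unlikely. For $d>\dc$ the proof detects the failure in the depth-two neighborhood of a single vertex.

The same dichotomy holds for correlations. Write $\partial^\omega(G,v)$ for the subgraph induced on the vertices within distance $\omega$ of $v$, and $\mu_{G|U}$ for the marginal of $\mu_G$ on a vertex set or subgraph $U$.

\begin{theorem}\label{Thm_decay}
Let $k\geq3$ and let $v_1,\ldots,v_l\in[n]$ be independent and uniform.
\begin{enumerate}
\item If $d\leq\dc$, then $\G$ is $k$-colorable \whp\ Moreover, for all $l\geq1$ and $\omega\geq0$ the graph $F=\bigcup_{i\leq l}\partial^\omega(\Gc,v_i)$ satisfies
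$$\lim_{n\to\infty}\Erw\TV{\mu_{\Gc|F}-\mu_F}=0.$$
\item If $d>\dc$, then for all $l\geq2$,
$$\liminf_{n\to\infty}\Erw\Big\|\mu_{\Gc|\{v_1,\ldots,v_l\}}-\bigotimes_{i\leq l}\mu_{\Gc|\{v_i\}}\Big\|_{\mathrm{TV}}>0.$$
\end{enumerate}
\end{theorem}

In both theorems the new cases are $d=\dc$ and $d>\dc$. We do not determine what the local limit is for $d>\dc$, or whether there is one.

\subsection{An application}
Let $\dk(n)$ be the sharp threshold sequence for $k$-colorability~\cite{AF}. The best general bounds that we are aware of are
$$\dc\leq\liminf_{n\to\infty}\dk(n)\leq\limsup_{n\to\infty}\dk(n)\leq(2k-1)\ln k-1+o_k(1),$$
where $\dc=(2k-1)\ln k-2\ln2+o_k(1)$; see~\cite{AN,Cond,Covers,CKPZ,CV}. The first inequality is predicted to be strict. For $k=3$ this follows from $d_{3,\mathrm{cond}}\leq4$ and the algorithmic bound $4.03$ of Achlioptas and Moore~\cite{AM}. An analogous separation is known for $2$-colorings of hypergraphs of large uniformity~\cite{CZ}. The method by which we treat $d=\dc$ gives strictness for every $k$.

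\begin{theorem}\label{Thm_beyond}
For every $k\geq3$ there are $\eps_k,C_k>0$ such that the following holds for $\dc\leq d\leq\dc+\eps_k$. For each $\delta>0$, \whp
\begin{equation}\label{eqEntropy}
\frac1n\ln Z(\G)\geq\Phi(d)-C_k(d-\dc)^2-\delta.
\end{equation}
In particular, $\liminf_{n\to\infty}\dk(n)\geq\dc+\eps_k$. Furthermore, for independent uniform $u,v\in[n]$,
\begin{equation}\label{eqOrder}
\limsup_{n\to\infty}\Erw\TV{\mu_{\Gc|\{u,v\}}-\mu_{\Gc|\{u\}}\otimes\mu_{\Gc|\{v\}}}^2\leq C_k(d-\dc).
\end{equation}
\end{theorem}

So the entropy has neither a jump nor a kink at $\dc$, and the correlations of Theorem~\ref{Thm_decay}(2) set in continuously. Our $\eps_k$ is very small, far below the predicted width of the condensed phase.

\subsection{Techniques and outline}
Section~\ref{Sec_prelim} collects the known facts about $\dc$ that we need. In Section~\ref{Sec_local} we show that one statistic of the depth-two neighborhoods controls the correlation between two random vertices. It is used in both directions of Theorem~\ref{Thm_main}.

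Section~\ref{Sec_above} deals with $d>\dc$. One would like to deduce from decorrelation that $\ln Z(\G)\sim n\Phi(d)$ by adding vertices and edges one at a time. With hard constraints this is problematic, because a few rare steps might destroy almost all colorings. We avoid increments of $\ln Z$ altogether. Decorrelation implies that, given a random coloring and all edges but one, the last edge is nearly a uniform bichromatic pair. By exchangeability the same is true of every edge given its predecessors. A sequential coupling in the manner of Marton~\cite{Marton} then puts $\Gc$ within $o(n)$ edges of both the planted model and the unconditioned random graph. This is impossible for $d>\dc$.

Section~\ref{Sec_soft} proves~\eqref{eqEntropy}. A vertex of degree two can always be colored, so we are free to weaken the interaction that it induces between its neighbors. Weakening some of these interactions by $O(\eps)$ makes the planted model harder to tell from the random graph, by enough to compensate for raising the degree by $\eps$. It costs only $O(\eps^2n)$ in entropy. This trade is modeled on the enhancement argument of Aizenman and Grimmett~\cite{AG}, and we carry it out through a ``less noisy'' comparison of channels, as in~\cite{PW}. Reweighting solutions in order to move thresholds has been studied with the cavity method in~\cite{BRS}. The passage from small relative entropy to a truncated second moment follows~\cite{Charting,CKM}. Section~\ref{Sec_lwc} assembles the proofs.

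\section{Preliminaries}\label{Sec_prelim}

\subsection{Notation}
Constants may depend on $k$. We write $\bck{\,\cdot\,}_\mu$ for the average over independent samples $\SIGMA,\TAU$ from $\mu$, and $\bck{\,\cdot\,}_G$ if $\mu=\mu_G$. A multigraph with a loop has no colorings. Set
$$g(i,j)=k\one\{i=j\}-1\quad(i,j\in[k]),\qquad\zeta=-\frac1{k-1},\qquad\bar z=k^n(1-1/k)^m=e^{n\Phi(d)+o(n)}.$$
Fix $\chi_1,\ldots,\chi_{k-1}:[k]\to\mathbb R$ that together with the constant $1$ form an orthonormal basis for the uniform distribution. Then $g(i,j)=\sum_a\chi_a(i)\chi_a(j)$. By induction on $\ell\geq1$, the number of colorings of a path with $\ell$ edges whose ends have colors $i,j$ is
\begin{equation}\label{eqPath}
k^{-1}(k-1)^\ell\big(1+\zeta^\ell g(i,j)\big).
\end{equation}

We measure correlations by $Y_\mu(u,v)=\bck{g(\SIGMA(u),\SIGMA(v))}_\mu\in[-1,k-1]$, with $Y_G=Y_{\mu_G}$, and by
$$\Delta(n,m)=\Erw\big[Y_{\Gc(n,m)}(1,2)^2\big].$$
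Since $\mu_G$ is invariant under permutations of the colors, for $u\neq v$ we have
\begin{equation}\label{eqTwoPoint}
\mu_{G|\{u,v\}}(i,j)=\frac1{k^2}\Big(1+\frac{Y_G(u,v)}{k-1}g(i,j)\Big),\qquad
\TV{\mu_{G|\{u,v\}}-\mu_{G|\{u\}}\otimes\mu_{G|\{v\}}}=\frac{|Y_G(u,v)|}k.
\end{equation}

\subsection{The number of colorings}
It is standard that $\Erw[Z(\G)]=\Theta(\bar z)$. The following theorem is all that we use about $\dc$.

\begin{theorem}[{\cite[Theorems~2.5 and~2.6]{CKM}, building on~\cite{CKPZ}}]\label{Thm_known}
For every $k\geq3$ we have $1\leq\dc\leq(k-1)^2$. Moreover:
\begin{enumerate}
\item If $d<\dc$, then $Z(\G)^{1/n}\to\exp(\Phi(d))$ in probability.
\item If $d>\dc$, then there is $\eps>0$ such that $\pr[Z(\G)\geq e^{-\eps n}\bar z]\leq e^{-\eps n}$ for large $n$.
\end{enumerate}
\end{theorem}

In~\cite{CKM} the number of edges is $\mathrm{Po}(dn/2)$. Statement (1) carries over to our sequences $m$ by monotonicity, and (2) carries over because $\pr[\mathrm{Po}(dn/2)=m]=e^{-o(n)}$.

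We also need a sharp threshold result of Achlioptas and Coja-Oghlan~\cite{Barriers} for the binomial random graph $G(n,p)$. As that paper is concerned with large $k$, Appendix~\ref{Sec_sharp} gives the argument for all $k\geq3$.

\begin{lemma}\label{Lemma_sharp}
Let $0<\xi<k$ and $0<d'<d$. If $\liminf_{n}\pr[Z(G(n,d/n))\geq\xi^n]>0$, then $Z(G(n,d'/n))\geq\xi^n$ \whp
\end{lemma}

\subsection{The planted model}
Let $\M$ be the multigraph whose edges are $m$ independent uniform pairs from $[n]^2$. It is simple with probability $\Omega(1)$, and given that it is simple it is distributed as $\G$. For a non-constant $\sigma:[n]\to[k]$ let $\M_\sigma$ be $\M$ conditioned on $\sigma\in\cS(\M)$. Its edges are independent uniform bichromatic pairs. Let $\alpha(\sigma)$ be the vector of color frequencies of $\sigma$ and let $\bar\alpha$ be the uniform vector. Call $\sigma$ \emph{$\delta$-balanced} if $\|\alpha(\sigma)-\bar\alpha\|_1\leq\delta$. We use the planting trick of~\cite{Barriers} in the following form.

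\begin{lemma}\label{Lemma_plant}
Let $0<\delta\leq1/2$ and $t>0$. Suppose that $\Lambda(M,\sigma)$ changes by at most $b$ when one edge of $M$ is replaced, and that $\Erw[\Lambda(\M_\sigma,\sigma)]\leq f$ for all $\delta$-balanced $\sigma$. Then
$$\Erw\,|\{\sigma\in\cS(\M):\Lambda(\M,\sigma)\geq f+tn\}|\leq\bar z\Big(2^ke^{-\delta^2n/2}+e^{-2t^2n^2/(b^2m)}\Big).$$
\end{lemma}
\begin{proof}
Each $\sigma$ is a coloring of $\M$ with probability $(1-\|\alpha(\sigma)\|_2^2)^m\leq(1-1/k)^m$. By Hoeffding's inequality, at most $2^ke^{-\delta^2n/2}k^n$ maps are not $\delta$-balanced. For each of the others apply the bounded differences inequality to $\M_\sigma$.
\end{proof}

Since $\ln Z$ does not have bounded differences, we compare it, as in~\cite{Cond}, with the Potts partition function
$$Z_\beta(M)=\sum_{\sigma:[n]\to[k]}\exp\big(-\beta\cdot\#\{\mbox{edges of $M$ monochromatic under }\sigma\}\big)\geq Z(M)\qquad(\beta>0).$$
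Replacing an edge changes $\ln Z_\beta$ by at most $\beta$. Moreover,
\begin{equation}\label{eqPottsMean}
\Erw[Z_\beta(\M)]\leq k^n\big(1-(1-e^{-\beta})/k\big)^m\leq\bar z\exp(me^{-\beta}).
\end{equation}
Let $\sigma_0$ be a map whose color classes differ in size by at most one, and set $f_\beta=\Erw\ln Z_\beta(\M_{\sigma_0})$. If $\sigma$ is $\delta$-balanced with $\delta\leq1/2$, then after relabeling the vertices the laws of an edge of $\M_\sigma$ and of $\M_{\sigma_0}$ have total variation distance $O(\delta+1/n)$. Hence
\begin{equation}\label{eqBalanced}
|\Erw\ln Z_\beta(\M_\sigma)-f_\beta|=O(\beta(\delta+1/n)m).
\end{equation}
Say that planting is \emph{quiet} along a subsequence of values of $n$ if along it
$$f_\beta\leq\ln\bar z+me^{-\beta}+o(n)\qquad\mbox{for every fixed }\beta>0.$$

\begin{lemma}\label{Lemma_quiet}
\begin{enumerate}
\item If $d<\dc$, then planting is quiet along the full sequence.
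\item If planting is quiet along a subsequence, then along it $\Erw[Z(\M)\one\{Z(\M)>e^{\eps n}\bar z\}]\leq e^{-\Omega(n)}\bar z$ for every $\eps>0$.
\item If $d>\dc$, then planting is not quiet along any subsequence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $f_\beta\geq\ln\bar z+me^{-\beta}+3tn$ along a subsequence, for some $\beta,t>0$. By~\eqref{eqPottsMean} and Markov's inequality, the event $\cE=\{\ln Z_\beta(\M)\leq f_\beta-2tn\}$ occurs \whp\ By~\eqref{eqBalanced}, Lemma~\ref{Lemma_plant} applies with $\Lambda=-\ln Z_\beta$, $f=-f_\beta+tn$ and a small $\delta$. It gives $\Erw[Z(\M)\one_\cE]\leq e^{-\Omega(n)}\bar z$. So $Z(\M)\leq e^{-\Omega(n)}\bar z$ \whp, and the same holds for $\G$. This contradicts Theorem~\ref{Thm_known}(1).

(2) Choose $\beta$ large and then $\delta$ small, so that $\Erw\ln Z_\beta(\M_\sigma)\leq\ln\bar z+\eps n/2$ for all $\delta$-balanced $\sigma$ and large $n$. Apply Lemma~\ref{Lemma_plant} with $\Lambda=\ln Z_\beta\geq\ln Z$ and $t=\eps/2$.

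(3) Take $\eps$ from Theorem~\ref{Thm_known}(2). If planting were quiet, then (2) would give
$$\Erw[Z(\G)]\leq e^{-\eps n}\bar z+e^{\eps n/2}\bar z\,\pr[Z(\G)\geq e^{-\eps n}\bar z]+O\big(\Erw[Z(\M)\one\{Z(\M)>e^{\eps n/2}\bar z\}]\big)\leq e^{-\Omega(n)}\bar z,$$
whereas $\Erw[Z(\G)]=\Theta(\bar z)$.
\end{proof}

\section{A local witness of long-range correlations}\label{Sec_local}

\noindent{\em In this section $d>0$ is arbitrary.}

\medskip\noindent
We derive decorrelation from two different hypotheses.

\begin{proposition}\label{Prop_witness}
\begin{enumerate}
\item If $\boldsymbol\lambda^l_{n,m,k}\to\boldsymbol\vartheta^l_{d,k}$ along a subsequence, for some $l\geq1$, then $\Delta(n-2,m-3)\to0$ along that subsequence.
\item Let $\eps\geq0$. Suppose that for every sequence $m\sim dn/2$ and every $\eps'>\eps$ we have $Z(\G)\geq e^{-\eps'n}\bar z$ \whp\ Then $\limsup_n\Delta(n,m)\leq C(d)\sqrt\eps$ for every such sequence, where $C(d)$ is bounded on compact subsets of $(0,\infty)$.
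\end{enumerate}
\end{proposition}

Call a tuple $(a,b,x,y)$ of distinct vertices of a multigraph $G$ a \emph{link} if the edges meeting $\{a,b\}$ are exactly $xa,ab,by$. Call it a \emph{fork} if they are exactly $xa,ay,ab$. In both cases each of the three edges must occur once. Let $X_0(G)$ be the number of links, and set
$$X(G,\sigma)=\sum_{\mathrm{links}}\frac{g(\sigma(x),\sigma(y))}{1+\zeta^3g(\sigma(x),\sigma(y))}-\sum_{\mathrm{forks}}\frac{g(\sigma(x),\sigma(y))}{1+\zeta^2g(\sigma(x),\sigma(y))}.$$
For $Y\in[-1,k-1]$ we have $1+\zeta^3Y\in[3/4,9/8]$ and $1+\zeta^2Y\in[3/4,3/2]$, so the summands are bounded. A vertex plays the role of $a$ or $b$ in a bounded number of links and forks. Therefore $|X|=O(n)$, and replacing an edge changes $X$ by $O(1)$.

\begin{lemma}\label{Lemma_switch}
We have $\Erw\bck{X(\Gc,\SIGMA)}_{\Gc}\geq\frac12\zeta^2\,\Erw[X_0(\Gc)]\,\Delta(n-2,m-3)$.
\end{lemma}
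\begin{proof}
Fix $(a,b,x,y)$ and let $H=\Gc-a-b$. If the tuple is a link or a fork, then every coloring of the remaining graph extends to $a,b$, because $k\geq3$. So the $k$-colorable graphs in which it is a link, and those in which it is a fork, are both in bijection with the $k$-colorable graphs on $[n]\setminus\{a,b\}$ with $m-3$ edges. Thus the two events are equally likely, and given either of them $H$ is distributed as $\Gc(n-2,m-3)$.

Put $\ell=3$ for a link and $\ell=2$ for a fork, and let $Y=Y_H(x,y)$. By~\eqref{eqPath}, the number of extensions of $\sigma\in\cS(H)$ is proportional to $1+\zeta^\ell g(\sigma(x),\sigma(y))$. Hence the average of $g/(1+\zeta^\ell g)$ under $\mu_{\Gc}$ is $Y/(1+\zeta^\ell Y)$. Finally,
$$\frac Y{1+\zeta^3Y}-\frac Y{1+\zeta^2Y}=\frac{(\zeta^2-\zeta^3)Y^2}{(1+\zeta^3Y)(1+\zeta^2Y)}\geq\frac{\zeta^2Y^2}2.$$
Take expectations and sum over all tuples.
\end{proof}

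\begin{proof}[Proof of Proposition~\ref{Prop_witness}]
(1) Group the terms of $X$ and $X_0$ by the vertex $a$. The contribution of $a$ is a bounded function of its colored depth-two neighborhood. Integrating such a function of the first root defines a bounded continuous function on $\cP(\cG_k^l)$. So $n^{-1}\Erw\bck X_{\Gc}$ and $n^{-1}\Erw[X_0(\Gc)]$ converge to the expected contributions of the root of the colored Galton--Watson tree. For $X_0$ this is $d^3e^{-2d}>0$. For $X$ it is $0$: on a tree the colors of two vertices at distance $\ell$ have law $k^{-2}(1+\zeta^\ell g)$, and $\sum_{i,j}g(i,j)=0$. Now apply Lemma~\ref{Lemma_switch}.

(2) All constants below are locally uniform in $d$. Let $\sigma$ be $\delta$-balanced, with $\delta\leq1/2$ fixed. There are $n^2(1-1/k+O(\delta))$ ordered bichromatic pairs, and $4n(1-1/k+O(\delta))+O(1)$ of them meet two given vertices. So a tuple whose three prescribed edges are bichromatic is a link of $\M_\sigma$ with probability
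$$\Big(\frac d{n(1-1/k)}\Big)^3e^{-2d}(1+O(\delta)+o(1)),$$
and likewise for forks. Each of the $k^4$ color patterns occurs on $(n/k)^4(1+O(\delta)+o(1))$ tuples. By~\eqref{eqPath} and $\sum_{i,j}g(i,j)=0$, the main terms in $\Erw[X(\M_\sigma,\sigma)]$ sum to zero. Thus $\Erw[X(\M_\sigma,\sigma)]\leq C\delta n$ for large $n$.

Lemma~\ref{Lemma_plant} with $t=\delta$ now shows that the expected number of colorings of $\M$ with $X\geq(C+1)\delta n$ is $O(\bar ze^{-c\delta^2n})$, for some $c>0$ independent of $\delta$. The same holds for $\G$. If $c\delta^2>\eps$, then by hypothesis these colorings form an $o(1)$ fraction of $\cS(\G)$ \whp\ As $\G$ is $k$-colorable \whp, we get
$$\Erw\bck X_{\Gc}\leq(C+1)\delta n+o(n),\qquad\Erw[X_0(\Gc)]\sim d^3e^{-2d}n.$$
Apply Lemma~\ref{Lemma_switch} and let $\delta\downarrow\sqrt{\eps/c}$. (If $\sqrt{\eps/c}\geq1/2$, use $\Delta\leq k^2$ instead.) This bounds $\limsup_n\Delta(n-2,m-3)$, and the shift is immaterial because the sequence $m$ is arbitrary.
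\end{proof}

\section{Correlations above the condensation threshold}\label{Sec_above}

\noindent{\em In this section we assume that $d>\dc$.}

\begin{proposition}\label{Prop_above}
We have $\liminf_{n\to\infty}\Delta(n,m)>0$.
\end{proposition}

The proof rests on a coupling lemma for exchangeable sequences. All variables in it take finitely many values.

\begin{lemma}\label{Lemma_couple}
Let the law $Q$ of $(\sigma,e_1,\ldots,e_{m+1})$ be invariant under permutations of the $e_j$. Suppose that $\TV{Q-Q'}\leq\eps$, where under $Q'$ the conditional law of $e_{m+1}$ given $(\sigma,e_1,\ldots,e_m)$ is a distribution $U_\sigma$ that depends on $\sigma$ only. Then $Q$ can be coupled with variables $e_1',\ldots,e_m'$ that are independent with law $U_\sigma$ given $\sigma$, so that $\pr[e_j\neq e_j']\leq2\eps$ for all $j\leq m$.
\end{lemma}
\begin{proof}
Write $e_{<j}=(e_1,\ldots,e_{j-1})$. Under $Q$ the triple $(\sigma,e_{<j},e_j)$ has the same law as $(\sigma,e_{<j},e_{m+1})$. This law is within $\eps$ of $Q'(\sigma,e_{<j})U_\sigma(\cdot)$, and therefore within $2\eps$ of $Q(\sigma,e_{<j})U_\sigma(\cdot)$. In other words,
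$$\Erw_Q\TV{Q(e_j\in\cdot\mid\sigma,e_{<j})-U_\sigma}\leq2\eps.$$
Draw $\sigma$, and then for $j=1,\ldots,m$ draw $(e_j,e_j')$ from an optimal coupling of $Q(e_j\in\cdot\mid\sigma,e_{<j})$ and $U_\sigma$. Given everything drawn before, $e_j'$ has law $U_\sigma$, which gives the required independence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_above}]
Suppose that $\Delta(n,m)\to0$ along a subsequence, to which we restrict. We show that planting is quiet, contrary to Lemma~\ref{Lemma_quiet}(3).

Let $\cC_j$ be the set of sequences of $j$ distinct edges on $[n]$ that form a $k$-colorable graph. Let $U$ be the uniform distribution on all $\binom n2$ pairs. Let $U_\sigma$ be the uniform distribution on the pairs that are bichromatic under $\sigma$, and let $b(\sigma)$ be the fraction of such pairs. We define three laws of $(\sigma,H,e)$, where $H=(e_1,\ldots,e_m)$ and $e=e_{m+1}$.
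\begin{description}
\item[$Q$] $(H,e)$ is uniform on $\cC_{m+1}$, and $\sigma$ is drawn from $\mu_{H+e}$.
\item[$R$] $H$ is uniform on $\cC_m$, $\sigma$ is drawn from $\mu_H$, and $e$ is drawn independently from $U$.
\item[$Q'$] $(\sigma,H)$ is as under $R$, and $e$ is drawn from $U_\sigma$.
\end{description}

Let $\pi=1-(1+Y_H(e))/k$ be the fraction of colorings of $H$ under which $e$ is bichromatic. Since $\Erw_R[Y_H(e)^2]=\Delta(n,m)$, we have $\pi\to1-1/k$ in $R$-probability. Hence the event
$$\cE=\{(H,e)\in\cC_{m+1}\}=\{e\notin H,\ \pi>0\}$$
satisfies $R(\cE)\to1$. Moreover, $\Erw_R[Y_H(e)]=k\,\Erw_R\|\alpha(\sigma)-\bar\alpha\|_2^2+O(1/n)$. So in $R$-probability
\begin{equation}\label{eqAlpha}
\alpha(\sigma)\to\bar\alpha\qquad\mbox{and}\qquad b(\sigma)\to1-1/k.
\end{equation}
Let $I$ be the indicator that $e$ is bichromatic under $\sigma$. As $Z(H+e)=\pi Z(H)$,
$$\frac{\mathrm dQ}{\mathrm dR}=\frac{I\,\one_\cE}{R(\cE)\,\pi},\qquad\frac{\mathrm dQ'}{\mathrm dR}=\frac I{b(\sigma)}.$$
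The difference of these densities tends to $0$ in $R$-probability. The second one is at most $2$ if $b(\sigma)\geq1/2$, and $Q'[b(\sigma)<1/2]=R[b(\sigma)<1/2]\to0$. By bounded convergence,
$$\TV{Q-Q'}=\Erw_R\Big[\Big(\frac{\mathrm dQ'}{\mathrm dR}-\frac{\mathrm dQ}{\mathrm dR}\Big)_+\Big]\to0.$$
In particular, \eqref{eqAlpha} also holds under $Q$.

The edges are exchangeable under $Q$. So Lemma~\ref{Lemma_couple} couples $H$ with $\M_\sigma$ in such a way that the expected number of differing edges is $o(n)$. Fix $\beta>0$. Using \eqref{eqBalanced}, \eqref{eqAlpha} and the deterministic bound $|\ln Z_\beta|=O(n)$, we obtain
$$\Erw_Q\ln Z_\beta(H)=f_\beta+o(n).$$
Next, forget $\sigma$. The law of $(H,e)$ under $Q$ is its law under $R$ conditioned on $\cE$, so the two laws are at distance $o(1)$. Apply Lemma~\ref{Lemma_couple} again, now with a constant in place of $\sigma$ and with the distribution $U$. Since $U$ is within $1/n$ of the law of an edge of $\M$, this couples $H$ with $\M$ up to $o(n)$ edges in expectation. By Jensen's inequality and~\eqref{eqPottsMean},
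$$\Erw_Q\ln Z_\beta(H)=\Erw\ln Z_\beta(\M)+o(n)\leq\ln\bar z+me^{-\beta}+o(n).$$
The last two displays show that planting is quiet.
\end{proof}

\section{The softened model}\label{Sec_soft}

\noindent{\em In this section $D=\dc+1$, $\eta=e^{-16D}$ and $d<D$. We split $[n]$ into $V=[N]$, where $N=k\lfloor(1-\eta)n/k\rfloor$, and $W=[n]\setminus V$.}

\medskip\noindent
Our goal is the following lower bound.

\begin{proposition}\label{Prop_soft}
There is $C_*=C_*(k)>1$ such that for $0<\eps<1/C_*$ and $d=\dc+\eps$,
$$\liminf_{n\to\infty}\pr\big[\ln Z(\M)\geq n\big(\Phi(d)-C_*^2\eps^2\big)\big]>0.$$
\end{proposition}

The graph $\M[W]$ is subcritical. Summing out the colors of each of its components leaves a system of interactions on $V$. We first study such systems in general.

\subsection{Factor models}
A \emph{factor} of arity $h\geq0$ is a function $\psi:[k]^h\to[0,\infty)$ that has average $1$ and is invariant under permutations of the colors. Write $\|\psi\|=\max\psi$. Let $\Bal$ be the set of maps $V\to[k]$ whose color classes all have size $N/k$. For $\sigma\in\Bal$ and a uniform $y\in V^h$, the tuple $\sigma(y)$ is uniform on $[k]^h$. Thus $\Erw_y\psi(\sigma(y))=1$.

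Let $\Psi=(\psi_a)_a$ be a finite list of factors, of arities $h_a$. Under the \emph{null law} $\pr$ we choose independent uniform tuples $x_a\in V^{h_a}$. Put $x=(x_a)_a$ and
$$w_x(\sigma)=\prod_a\psi_a(\sigma(x_a)),\qquad L_\Psi(x)=\frac1{|\Bal|}\sum_{\sigma\in\Bal}w_x(\sigma),\qquad K(\Psi)=\Erw[L_\Psi\ln L_\Psi]\geq0.$$
The \emph{planted law} is $\pr^*(\sigma,x)=|\Bal|^{-1}w_x(\sigma)\pr(x)$. Under it $\sigma$ is uniform on $\Bal$, and the $x_a$ are independent given $\sigma$. The marginal of $x$ has density $L_\Psi$ with respect to $\pr$, so $K(\Psi)$ is a relative entropy. The conditional law of $\sigma$ given $x$ is the measure $\mu_x\propto w_x$ on $\Bal$.

For $\sigma,\tau\in\Bal$ let $\rho(\sigma,\tau)$ be the empirical distribution of the pairs $(\sigma(v),\tau(v))$, and let $\bar\rho$ be uniform on $[k]^2$. Define the matrix $A_{ab}=N^{-1}\sum_{v\in V}\chi_a(\sigma(v))\chi_b(\tau(v))$ and its Frobenius norm
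$$r(\sigma,\tau)=\|A\|_{\mathrm F}=k\|\rho(\sigma,\tau)-\bar\rho\|_2.$$
By Cauchy--Schwarz, the operator norm of $A$ is at most $\min\{1,r\}$. For $\mu\in\cP(\Bal)$ set
$$\Delta(\mu)=\bck{r(\SIGMA,\TAU)^2}_\mu=\frac1{N^2}\sum_{u,v\in V}Y_\mu(u,v)^2,\qquad
J_\psi(\mu)=\Erw_y\,\varphi\big(\bck{\psi(\SIGMA(y))}_\mu\big),$$
where $\varphi(u)=u\ln u-u+1$. Finally, regard a factor $\psi$ as a probability density on $[k]^h$. By symmetry its marginal on two coordinates $i<j$ has the form $1+a_{ij}g$. Let $\kappa(\psi)=\sum_{i<j}a_{ij}^2$.

\begin{lemma}\label{Lemma_factor}
Let $\psi$ be a factor and $\mu\in\cP(\Bal)$.
\begin{enumerate}
\item Appending $\psi$ to a list $\Psi$ increases $K$ by $\Erw^*[J_\psi(\mu_x)]\in[0,\|\psi\|]$, where $\Erw^*$ refers to $\Psi$.
\item For $\sigma,\tau\in\Bal$ and $r=r(\sigma,\tau)$ we have $\Erw_y[\psi(\sigma(y))\psi(\tau(y))]\leq1+\kappa(\psi)r^2+\|\psi\|r^3$.
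\item We have $J_\psi(\mu)\leq\|\psi\|\Delta(\mu)$ and $\kappa(\psi)\leq\|\psi\|$.
\item For $a\in\{\zeta,\zeta^2\}$ and $t\in[0,1]$ we have $J_{1+ag}(\mu)\geq a^2\Delta(\mu)/3$ and $J_{1+(1-t)ag}(\mu)\leq(1-t)J_{1+ag}(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Appending $\psi$ at the tuple $y$ multiplies $L_\Psi(x)$ by $u=\bck{\psi(\SIGMA(y))}_{\mu_x}$, and $\Erw_yu=1$. So $K$ increases by $\Erw^*\Erw_y[u\ln u]=\Erw^*\Erw_y\varphi(u)$. This lies between $0$ and $\ln\|\psi\|$.

(2) Expand $\psi$ in the product basis formed from $1,\chi_1,\ldots,\chi_{k-1}$. This gives an orthogonal decomposition $\psi=\sum_{S\subset[h]}\psi_S$, where $\psi_S$ collects the terms that are non-constant exactly in the coordinates in $S$. We have $\psi_\emptyset=1$, $\psi_{\{i\}}=0$ by symmetry, and $\psi_{\{i,j\}}=a_{ij}g$. Also $\sum_S\|\psi_S\|_2^2\leq\|\psi\|$, since $\psi$ has average $1$. The pairs $(\sigma(y_i),\tau(y_i))$ are independent and have uniform marginals. Identifying $\psi_S$ with its coefficient vector, we therefore get
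$$\Erw_y[\psi(\sigma(y))\psi(\tau(y))]=1+\sum_{|S|\geq2}\psi_S^{\mathsf T}A^{\otimes S}\psi_S.$$
The terms with $|S|=2$ add up to $\kappa(\psi)r^2$. The others add up to at most $\|\psi\|r^3$.

(3) The last display is also at most $1+\|\psi\|r^2$. Since $\varphi(u)\leq(u-1)^2$, averaging it over $\sigma,\tau$ drawn from $\mu$ gives the first claim. The second follows from $(k-1)\kappa(\psi)=\sum_{|S|=2}\|\psi_S\|_2^2$.

(4) Here $J_{1+ag}(\mu)=\Erw_y\varphi(1+aY_\mu(y))$ and $1+aY_\mu\in[0,3/2]$. On this interval $\varphi(u)\geq(u-1)^2/3$, because $\varphi''\geq2/3$. The second claim holds because $\varphi$ is convex and $\varphi(1)=0$.
\end{proof}

\begin{lemma}\label{Lemma_second}
Let $c>0$ and let $\Psi=\Psi_n$ be lists with
$$\sum_a\|\psi_a\|=O(n),\qquad\sum_a\kappa(\psi_a)\leq(1/2-c)N,\qquad\Erw^*[\Delta(\mu_x)]\to0.$$
If $\cB_n$ is a set of values of $x$ with $\pr^*[\cB_n]\to1$, then $\liminf_n\pr[\cB_n]>0$.
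\end{lemma}
\begin{proof}
Fix a small $\delta>0$. Let $\cD$ be the set of $x$ with $L_\Psi(x)>0$ and $\bck{\one\{r(\SIGMA,\TAU)\leq\delta\}}_{\mu_x}\geq1/2$. By Markov's inequality $\pr^*[\cD]\to1$. By Lemma~\ref{Lemma_factor}(2),
$$\Erw[L_\Psi^2\one_\cD]\leq\frac2{|\Bal|^2}\sum_{r(\sigma,\tau)\leq\delta}\Erw[w_x(\sigma)w_x(\tau)]
\leq\frac2{|\Bal|^2}\sum_{r(\sigma,\tau)\leq\delta}\exp\big(Nr(\sigma,\tau)^2(1/2-c+O(\delta))\big).$$
Let $\rho$ have uniform marginals and $r=k\|\rho-\bar\rho\|_2\leq\delta$. By Stirling's formula, the fraction of pairs in $\Bal^2$ with overlap $\rho$ is
$$\frac{(N/k)!^{2k}}{N!\prod_{i,j}(N\rho_{ij})!}=O\big(N^{-(k-1)^2/2}\big)\exp\Big(-N\sum_{i,j}\rho_{ij}\ln(k^2\rho_{ij})\Big),$$
and $\sum_{i,j}\rho_{ij}\ln(k^2\rho_{ij})=r^2(1/2+O(\delta))$. Thus for small $\delta$,
$$\Erw[L_\Psi^2\one_\cD]\leq O\big(N^{-(k-1)^2/2}\big)\sum_\rho\exp\big(-cN\|\rho-\bar\rho\|_2^2\big)=O(1),$$
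because $\rho$ ranges over a lattice of dimension $(k-1)^2$ and mesh $1/N$. Finally, Cauchy--Schwarz gives $\pr^*[\cB_n\cap\cD]^2\leq\pr[\cB_n]\,\Erw[L_\Psi^2\one_\cD]$.
\end{proof}

Now fix a countable set of \emph{types} $\gamma$, each with a factor $\psi_\gamma$ and a weight $\omega_\gamma\geq\|\psi_\gamma\|$. For a real vector $\nu=(\nu_\gamma)$ let $\|\nu\|=\sum_\gamma|\nu_\gamma|\omega_\gamma$. A \emph{profile} is a non-negative $\nu$ with $\|\nu\|<\infty$, and we put $\kappa(\nu)=\sum_\gamma\nu_\gamma\kappa(\psi_\gamma)$. A sequence of lists $\Psi_n$ with $n_\gamma$ factors of type $\gamma$ \emph{has profile} $\nu$ if $\|(n_\gamma/n)_\gamma-\nu\|\to0$. Let $K_n(\nu)$ be the mean of $K$ over a random list with independent $\mathrm{Po}(n\nu_\gamma)$ numbers of factors of each type.

\begin{lemma}\label{Lemma_compare}
Let $\nu,\nu'$ be profiles.
\begin{enumerate}
\item We have $|K_n(\nu')-K_n(\nu)|\leq n\|\nu'-\nu\|$. If $(\Psi_n)$ has profile $\nu$, then $K(\Psi_n)=K_n(\nu)+o(n)$.
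\item If $\sum_\gamma(\nu'_\gamma-\nu_\gamma)J_{\psi_\gamma}(\mu)\leq0$ for all $\mu\in\cP(\Bal)$, then $K_n(\nu')\leq K_n(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{Lemma_factor}(1), adding a factor of type $\gamma$ changes $K$ by at most $\omega_\gamma$. So we may differentiate the Poisson expectation term by term, which gives
$$\frac{\mathrm d}{\mathrm du}K_n\big(\nu+u(\nu'-\nu)\big)=n\,\Erw\,\Erw^*\sum_\gamma(\nu'_\gamma-\nu_\gamma)J_{\psi_\gamma}(\mu_x)\qquad(0<u<1).$$
Here the outer expectation is over the random list. This proves (2) and the first part of (1). For the second part, note that $\sum_\gamma\omega_\gamma\Erw|\mathrm{Po}(n\nu_\gamma)/n-\nu_\gamma|\to0$ by dominated convergence.
\end{proof}

\subsection{The random graph as a factor model}
A \emph{gadget} is a tree $T$ with $s\geq1$ \emph{inner} vertices, together with $h\geq0$ extra leaves attached to them, the \emph{terminals}. We also regard a single edge between two terminals as a gadget, with $s=0$ and $h=2$. A gadget has $q=s+h-1$ edges. From now on the types are the isomorphism classes of gadgets, where isomorphisms map terminals to terminals.

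For a type $\gamma$, number its terminals, and for $\tau\in[k]^h$ let $z_\gamma(\tau)$ be the number of colorings of the gadget in which the terminals have colors $\tau$. The average of $z_\gamma$ is $k^s(1-1/k)^q$. Define
$$\psi_\gamma=\frac{z_\gamma}{k^s(1-1/k)^q},\qquad\omega_\gamma=2^{q+1}.$$
For $s\geq1$ we have $z_\gamma\leq k(k-1)^{s-1}$, so that $\|\psi_\gamma\|\leq(1-1/k)^{-h}\leq\omega_\gamma$. Two types are special: the single edge, and the type $\star$ with $s=1$ and $h=2$. By~\eqref{eqPath},
$$\psi_\edge=1+\zeta g\leq2,\qquad\psi_\star=1+\zeta^2g.$$
More generally, $\psi_\gamma$ is the density of the terminal colors in a uniform coloring of the gadget. Hence $a_{ij}=\zeta^\ell$ for two terminals at distance $\ell$.

With $\mathrm{aut}(\gamma)$ the number of automorphisms, put
$$c_\gamma=\frac{\eta^s(1-\eta)^h}{\mathrm{aut}(\gamma)},\qquad\nu_\gamma(d)=c_\gamma d^qe^{-ds}.$$
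By Cayley's formula, for $u\geq1$ the sum of $c_\gamma u^q$ over the types with $s\geq1$ inner vertices equals
$$\frac{s^{s-2}}{s!}\eta^su^{s-1}e^{(1-\eta)us}\leq(\eta ue^{u+1})^s.$$
Our choice of $\eta$ thus ensures that
\begin{equation}\label{eqSum}
\sum_\gamma c_\gamma(8D)^q<\infty.
\end{equation}
So $\nu(d)$ is a profile. Since $|\partial_d\nu_\gamma(d)|\leq c_\gamma(2q+1)D^q$, there is also $C_1=C_1(k)$ with
\begin{equation}\label{eqLip}
\|\nu(d)-\nu(d')\|\leq C_1|d-d'|\qquad(0<d,d'\leq D).
\end{equation}

The \emph{skeleton} of $\M$ records, for each end of each of the $m$ edges, the endpoint if it lies in $W$, and otherwise only the fact that it lies in $V$. Given the skeleton, the endpoints in $V$ are independent and uniform. Each tree component of $\M[W]$, with its edges to $V$, forms a gadget. So does each edge with both ends in $V$. Distinct terminals may be attached to the same vertex of $V$. The number $n_\gamma$ of gadgets of type $\gamma$ is determined by the skeleton.

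Suppose that $\M[W]$ is a forest, so in particular it has no loops or multiple edges. Then the gadgets partition both $W$ and the edges of $\M$. Let $\Psi$ be the list of their factors, and let $x$ list the vertices to which their terminals are attached. Given the skeleton, $x$ has the null law, and
\begin{equation}\label{eqZL}
Z(\M)=k^{|W|}(1-1/k)^m\sum_{\sigma:V\to[k]}w_x(\sigma)\geq\bar z\,\frac{|\Bal|}{k^N}L_\Psi(x)\geq n^{-k}\bar z\,L_\Psi(x).
\end{equation}

\begin{lemma}\label{Lemma_skeleton}
\begin{enumerate}
\item There is $\delta_n\to0$ such that for large $n$, with probability at least $1/3$, the graph $\M[W]$ is a forest and $\|(n_\gamma/n)_\gamma-\nu(d)\|\leq\delta_n$. We call such skeletons \emph{typical}.
\item We have $\kappa(\nu(\dc))\leq(1-\eta)/2$.
\item We have $K_n(\nu(\dc))=o(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $n$ we have $|W|\leq2\eta n$ and $2m/n\leq D$. The expected number of cycles in $\M[W]$ is then at most $\sum_{\ell\geq1}(2\eta D)^\ell<1/2$.

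The expected number of copies of $\gamma$ with inner vertices in $W$ and terminals attached to $V$ is at most, and asymptotic to, $|W|^sN^h(2m/n^2)^q/\mathrm{aut}(\gamma)$. Such a copy is a gadget if no further edge meets its inner vertices, which has probability $e^{-ds}+o(1)$. The same count for pairs of gadgets shows that $n_\gamma$ has variance $o(n^2)$. So $n_\gamma/n\to\nu_\gamma(d)$ in $L^1$ for each $\gamma$. In addition, $\Erw[n_\gamma]/n\leq2c_\gamma(2D)^q$ for all $\gamma$. By~\eqref{eqSum} and dominated convergence, $\Erw\|(n_\gamma/n)_\gamma-\nu(d)\|\to0$.

(2) Let $d=\dc$. Two terminals of a gadget at distance $\ell$ yield a path of $\M$ with $\ell$ edges whose interior vertices lie in $W$ and whose ends, possibly equal, lie in $V$. The expected number of these is at most $\frac12N^2|W|^{\ell-1}(2m/n^2)^\ell$. Apply Fatou's lemma for each $\ell$. Since $d\zeta^2\leq1$ by Theorem~\ref{Thm_known}, we get
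$$\kappa(\nu(d))\leq\frac{(1-\eta)^2}2\sum_{\ell\geq1}\eta^{\ell-1}(d\zeta^2)^\ell\leq\frac{1-\eta}2.$$

(3) First let $d<\dc$ and $\eps>0$. By (1) and Lemma~\ref{Lemma_quiet}(1)--(2), for each large $n$ there is a typical skeleton given which the mean of $Z(\M)\one\{Z(\M)>e^{\eps n}\bar z\}$ is at most $e^{-\Omega(n)}\bar z$. By~\eqref{eqZL}, its list $\Psi$ satisfies
$$\Erw[L_\Psi\one\{L_\Psi>e^{2\eps n}\}]\leq e^{-\Omega(n)}.$$
As $\ln L_\Psi\leq\sum_a\ln\|\psi_a\|=O(n)$, it follows that $K(\Psi)\leq2\eps n+o(1)$. Since $\eps$ is arbitrary, Lemma~\ref{Lemma_compare}(1) gives $K_n(\nu(d))=o(n)$. Now let $d\uparrow\dc$, using~\eqref{eqLip} and Lemma~\ref{Lemma_compare}(1) again.
\end{proof}

\subsection{Softening the vertices of degree two}
We now weaken the factor $\psi_\star$ just enough to pay for the additional edges.

\begin{proof}[Proof of Proposition~\ref{Prop_soft}]
Let $\nu_{\min}=\min_{1\leq u\leq D}\nu_\star(u)\in(0,1)$ and set
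$$C_*=\frac{3(C_1+2)}{\zeta^4\nu_{\min}},\qquad t=C_*\eps\in(0,1).$$
Introduce one more type $\diamond$, with $\psi_\diamond=1+(1-t)\zeta^2g$ and $\omega_\diamond=\omega_\star$. Obtain the profile $\nu'$ from $\nu(d)$ by moving all the mass of $\star$ to $\diamond$ and adding $\eps$ to the mass of the single edge. By~\eqref{eqLip} and Lemma~\ref{Lemma_factor}(3)--(4), for every $\mu\in\cP(\Bal)$,
$$\sum_\gamma\big(\nu'_\gamma-\nu_\gamma(\dc)\big)J_{\psi_\gamma}(\mu)\leq\Big((C_1+2)\eps-\frac{t\zeta^4\nu_\star(d)}3\Big)\Delta(\mu)\leq0.$$
So Lemmas~\ref{Lemma_compare}(2) and~\ref{Lemma_skeleton}(3) give
\begin{equation}\label{eqKsmall}
K_n(\nu')=o(n).
\end{equation}
Similarly, $\kappa(\psi_\star)-\kappa(\psi_\diamond)=\zeta^4(1-(1-t)^2)\geq t\zeta^4$, and Lemma~\ref{Lemma_skeleton}(2) yields
\begin{equation}\label{eqKappa}
\kappa(\nu')\leq\frac{1-\eta}2+(C_1+2)\eps-t\zeta^4\nu_\star(d)<\frac{1-\eta}2.
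\end{equation}

Fix any sequence of typical skeletons, with lists $\Psi$. Let $\Psi'$ be $\Psi$ with every $\psi_\star$ replaced by $\psi_\diamond$. The two lists have the same null law. Let $\pr^*$ and $\mu_x$ refer to $\Psi'$. We claim that
\begin{equation}\label{eqTransfer}
\pr^*[\cB_n]\to1\quad\mbox{implies}\quad\liminf_n\pr[\cB_n]>0
\end{equation}
for any sets $\cB_n$ of values of $x$. Let $\Psi'_j$ be $\Psi'$ with $j$ copies of $\psi_\edge$ appended. For $j=\lfloor\eps n\rfloor$ these lists have profile $\nu'$, so $K(\Psi'_{\lfloor\eps n\rfloor})=o(n)$ by~\eqref{eqKsmall}. As $K\geq0$, there is $j=j(n)<\lfloor\eps n\rfloor$ with $K(\Psi'_{j+1})-K(\Psi'_j)=o(1)$. By Lemma~\ref{Lemma_factor}(1) and~(4), the list $\Psi'_j$ satisfies the third hypothesis of Lemma~\ref{Lemma_second}. The first holds because $\|\nu'\|<\infty$, and the second by~\eqref{eqKappa} and $N\sim(1-\eta)n$. Appending factors changes neither the null nor the planted law of the original tuples. Hence Lemma~\ref{Lemma_second} proves~\eqref{eqTransfer}.

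It remains to undo the softening. Define
$$\Gamma(\sigma,x)=\sum_{a\mbox{\scriptsize\ of type }\star}\ln\frac{\psi_\diamond(\sigma(x_a))}{\psi_\star(\sigma(x_a))},\qquad\mbox{so that}\qquad L_\Psi(x)=L_{\Psi'}(x)\bck{e^{-\Gamma(\SIGMA,x)}}_{\mu_x}.$$
Under $\pr^*$ the pairs $\sigma(x_a)$ in this sum are independent with density $\psi_\diamond$. So $\Gamma$ is a sum of at most $n$ independent bounded variables. The mean of each is a relative entropy, and is therefore at most the corresponding $\chi^2$-divergence
$$\frac1{k^2}\sum_{i,j}\frac{(t\zeta^2g(i,j))^2}{\psi_\star(i,j)}\leq\frac43t^2\zeta^4(k-1)\leq\frac{t^2}6.$$
Thus $\pr^*[\Gamma\leq t^2n/3]\to1$. Since $\mu_x$ is the conditional law of $\sigma$ given $x$, with $\pr^*$-probability tending to one $\mu_x$ puts mass at least $1/2$ on $\{\Gamma\leq t^2n/3\}$. Also $\pr^*[L_{\Psi'}\leq1/n]\leq1/n$. Therefore the set
$$\cB_n=\big\{x:L_\Psi(x)\geq e^{-t^2n/3}/(2n)\big\}$$
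has $\pr^*[\cB_n]\to1$, and~\eqref{eqTransfer} gives $\liminf_n\pr[\cB_n]>0$. By~\eqref{eqZL}, on $\cB_n$ we have $\ln Z(\M)\geq n(\Phi(d)-t^2)$ for large $n$.

The sequence of typical skeletons was arbitrary, so we may take for each $n$ the one that minimizes $\pr[\cB_n]$. Lemma~\ref{Lemma_skeleton}(1) completes the proof.
\end{proof}

\section{Establishing the dichotomy}\label{Sec_lwc}

\noindent{\em In this section we combine Propositions~\ref{Prop_witness}, \ref{Prop_above} and~\ref{Prop_soft}.}

\begin{proof}[Proof of Theorem~\ref{Thm_beyond}]
Let $\eps_k=1/(2C_*)$ and $\dc\leq d\leq\dc+\eps_k$. Choose $d<d_1<d_2<d_3<\dc+1/C_*$ and put
$$\xi=\exp\big(\Phi(d_3)-C_*^2(d_3-\dc)^2\big)<k.$$
The graph $G(n,d_2/n)$ can be coupled with the multigraph $\M$ of degree $d_3$ so that it is a subgraph of $\M$ \whp\ Hence Proposition~\ref{Prop_soft} gives $\liminf_n\pr[Z(G(n,d_2/n))\geq\xi^n]>0$. By Lemma~\ref{Lemma_sharp}, $Z(G(n,d_1/n))\geq\xi^n$ \whp\ In turn $\G$ can be coupled to be a subgraph of $G(n,d_1/n)$ \whp, so $Z(\G)\geq\xi^n$ \whp\ Letting $d_3\downarrow d$ proves~\eqref{eqEntropy} with the constant $C_*^2$. Proposition~\ref{Prop_witness}(2) and~\eqref{eqTwoPoint} then give~\eqref{eqOrder} for a suitable $C_k\geq C_*^2$.
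\end{proof}

To pass from two vertices to any bounded number we use a two-replica computation in the spirit of~\cite{GM}.

\begin{lemma}\label{Lemma_many}
Let $d\leq\dc$ and $h\geq1$. Then $\G$ is $k$-colorable \whp\ Moreover, for any fixed set $B\subset[n]$ of size $h$, the distribution $\mu_{\Gc|B}$ converges in probability to the uniform distribution on $[k]^h$.
\end{lemma}
\begin{proof}
The hypothesis of Proposition~\ref{Prop_witness}(2) holds with $\eps=0$, by Theorem~\ref{Thm_known}(1) if $d<\dc$ and by Theorem~\ref{Thm_beyond} if $d=\dc$. So $\G$ is $k$-colorable \whp\ and $\Delta(n,m)\to0$. Let $O=n^{-1}\sum_vg(\SIGMA(v),\TAU(v))\in[-1,k-1]$. By~\eqref{eqTwoPoint},
$$\Erw\bck{O^2}_{\Gc}=\frac1{n^2}\sum_{u,v}\frac{\Erw[Y_{\Gc}(u,v)^2]}{k-1}\to0.$$
For a uniform $y\in[n]^h$ let $p_y$ be the law of $\SIGMA(y)$ under $\mu_{\Gc}$. Then
$$k^h\,\Erw\sum_{\tau\in[k]^h}\big(p_y(\tau)-k^{-h}\big)^2=\Erw\bck{(1+O)^h}_{\Gc}-1\to0.$$
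The claim follows because the law of $\Gc$ is invariant under relabeling the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_decay}]
(1) By Lemma~\ref{Lemma_many} we may work with $\G$ instead of $\Gc$. Let $I$ be the set of vertices at distance less than $\omega$ from $\{v_1,\ldots,v_l\}$, and let $B$ be the set of those at distance exactly $\omega$. Let $F'$ be the graph on $I\cup B$ formed by the edges that meet $I$. Its size is bounded in probability, so it suffices to argue given the roots and given an $F'$ of bounded size.

Under this conditioning $H=\G-I$ is a uniformly random graph with $n-|I|$ vertices and $m-|E(F')|$ edges. W.h.p.\ it has no edge inside $B$, and then $F=F'$. Each $\tau\in\cS(F')$ has exactly $Z(H)\,\mu_{H|B}(\tau|_B)$ extensions to a coloring of $\G$. Lemma~\ref{Lemma_many} applies to $H$, as it holds for all sequences $m\sim dn/2$. So \whp\ these numbers are positive and equal to $(1+o(1))k^{-|B|}Z(H)$ for all $\tau$ simultaneously. This proves (1).

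(2) For $l=2$ combine Proposition~\ref{Prop_above} with~\eqref{eqTwoPoint} and $|Y|\geq Y^2/k$. For $l>2$ note that projecting onto two coordinates cannot increase the total variation distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Let $d>\dc$. If a subsequence converged to $\boldsymbol\vartheta^l_{d,k}$, then $\Delta(n-2,m-3)\to0$ along it by Proposition~\ref{Prop_witness}(1). This contradicts Proposition~\ref{Prop_above}, applied to the shifted sequence.

Let $d\leq\dc$ and fix $\omega$. Since $\G$ is $k$-colorable \whp, the neighborhoods $\partial^\omega(\Gc,v_i)$ can be coupled with the trees $\T^i$ so that \whp\ they are disjoint and isomorphic to the first $\omega$ levels of these trees. On a finite tree $T$ the measure $\lambda(T)$ is the law of a uniform coloring. So by Theorem~\ref{Thm_decay}(1), the depth-$\omega$ truncations of $\lambda(\Gc,v_1,\ldots,v_l)$ and of $\bigotimes_i\lambda(\T^i)$ are at total variation distance $o(1)$ \whp\ Truncation moves any measure by at most $2^{-\omega}$ in the Prokhorov metric. Letting $\omega\to\infty$ yields $\boldsymbol\lambda^l_{n,m,k}\to\boldsymbol\vartheta^l_{d,k}$.
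\end{proof}

\appendix

\section{Proof of Lemma~\ref{Lemma_sharp}}\label{Sec_sharp}

\noindent
The argument follows~\cite{AF,Barriers}. We use Bourgain's theorem from the appendix of~\cite{Friedgut} (see also~\cite[Section~10.5]{ODonnell}) in the following form. For all $\alpha,C>0$ there are $\delta,B>0$ with the following property. Let $\cA$ be an increasing graph property, let $p=o(1)$, and suppose that $P(p)=\pr[G(n,p)\in\cA]$ satisfies $\alpha\leq P(p)\leq1-\alpha$ and $pP'(p)\leq C$. Then for large $n$ one of the following holds.
\begin{enumerate}
\item[(a)] With probability at least $\delta$, $G(n,p)$ has a subgraph in $\cA$ with at most $B$ edges.
\item[(b)] Some graph $R\notin\cA$ with at most $B$ edges satisfies $\pr[G(n,p)\cup R\in\cA]\geq P(p)+\delta$.
\end{enumerate}
All graphs here have vertex set $[n]$.

Let $\cA=\{Z<\xi^n\}$ and suppose that the lemma fails. Then along a subsequence $P$ stays in some interval $[\alpha,1-\alpha]$ on all of $[d'/n,d/n]$. By the mean value theorem there is $p$ in this range with $pP'(p)\leq d/(d-d')$. Let $G=G(n,p)$. W.h.p.\ every subgraph of $G$ with at most $B$ edges has at most one cycle per component. It is then $3$-colorable and has at least $k^{n-2B}\geq\xi^n$ colorings. So (b) holds.

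The graph $R$ has a $k$-coloring $c$, because $R\notin\cA$. Let $U$ be its set of isolated vertices, so that $|U|\geq n-2B$. Let $Z'$ count the colorings $\sigma$ of $G[U]$ that obey the constraint $\sigma(w)\neq c(v)$ for each edge $vw$ of $G$ with $v\notin U$ and $w\in U$. W.h.p.\ $G$ has no edge with both ends outside $U$, and then $Z(G\cup R)\geq Z'$. Hence
$$\pr[Z'<\xi^n]\geq P(p)+\delta-o(1).$$
Choose a constant $h$ such that with probability at least $1-\delta/4$ there are at most $h$ constraints. Given the number of constraints from each $v$, the vertices $w$ are independent of $G[U]$. Up to $o(1)$ in total variation they are independent and uniform on $U$.

We replace the constraints by random edges. Let $S\subset[k]^U$, $i\in[k]$ and $z>0$. Call $w\in U$ \emph{bad} if $|\{\sigma\in S:\sigma(w)\neq i\}|<z$, and let $b$ be the fraction of bad vertices. If $u,w$ are both bad, then fewer than $2z$ elements of $S$ have $\sigma(u)\neq\sigma(w)$. Among $j$ independent uniform pairs from $U^2$, some pair has two bad ends with probability
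$$1-(1-b^2)^j\geq b-b(1-b^2)^j\geq b-j^{-1/2}.$$
Thus we can replace one constraint by $j$ random edges, at the price of doubling the bound on the number of colorings and losing $j^{-1/2}$ in probability. We do this for each constraint in turn, conditioning on everything else.

Each further random edge destroys any given coloring with probability at least $1/k$. By Markov's inequality, $j'$ further edges reduce the number of colorings by a factor of $2^hk^{2B}$, except with probability $2^hk^{2B}(1-1/k)^{j'}$. Also $Z(G\cup E)\leq k^{2B}Z(G[U]\cup E)$ for any set $E$ of edges inside $U$. So for large constants $j,j'$, a set $E$ of $hj+j'$ random edges inside $U$ satisfies
$$\pr[G\cup E\in\cA]\geq P(p)+\delta/2.$$
But the number of edges of $G$ is binomial with variance $\Theta(n)$, so adding a bounded number of random edges changes its law by $o(1)$ in total variation. This is a contradiction.\qed

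\begin{thebibliography}{99}

\bibitem{Barriers} D.~Achlioptas, A.~Coja-Oghlan: Algorithmic barriers from phase transitions. Proc.\ 49th FOCS (2008) 793--802. Full version: arXiv:0803.2122.

\bibitem{AF} D.~Achlioptas, E.~Friedgut: A sharp threshold for $k$-colorability. Random Struct.\ Algorithms {\bf14} (1999) 63--70.

\bibitem{AM} D.~Achlioptas, C.~Moore: Almost all graphs with average degree 4 are 3-colorable. J.\ Comput.\ Syst.\ Sci.\ {\bf67} (2003) 441--471.

\bibitem{AN} D.~Achlioptas, A.~Naor: The two possible values of the chromatic number of a random graph. Ann.\ of Math.\ {\bf162} (2005) 1335--1351.

\bibitem{AG} M.~Aizenman, G.~Grimmett: Strict monotonicity for critical points in percolation and ferromagnetic models. J.\ Stat.\ Phys.\ {\bf63} (1991) 817--835.

\bibitem{Cond} V.~Bapst, A.~Coja-Oghlan, S.~Hetterich, F.~Ra\ss mann, D.~Vilenchik: The condensation phase transition in random graph coloring. Comm.\ Math.\ Phys.\ {\bf341} (2016) 543--606.

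\bibitem{BRS} L.~Budzynski, F.~Ricci-Tersenghi, G.~Semerjian: Biased landscapes for random constraint satisfaction problems. J.\ Stat.\ Mech.\ (2019) 023302.

\bibitem{Covers} A.~Coja-Oghlan: Upper-bounding the $k$-colorability threshold by counting covers. Electron.\ J.\ Combin.\ {\bf20}(3) (2013) P32.

\bibitem{CEJ} A.~Coja-Oghlan, C.~Efthymiou, N.~Jaafari: Local convergence of random graph colorings. arXiv:1501.06301 (2015).

\bibitem{Charting} A.~Coja-Oghlan, C.~Efthymiou, N.~Jaafari, M.~Kang, T.~Kapetanopoulos: Charting the replica symmetric phase. Comm.\ Math.\ Phys.\ {\bf359} (2018) 603--698.

\bibitem{CKM} A.~Coja-Oghlan, T.~Kapetanopoulos, N.~M\"uller: The replica symmetric phase of random constraint satisfaction problems. Combin.\ Probab.\ Comput.\ {\bf29} (2020) 346--422. Theorem numbers refer to arXiv:1802.09311.

\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, L.~Zdeborov\'a: Information-theoretic thresholds from the cavity method. Adv.\ Math.\ {\bf333} (2018) 694--795.

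\bibitem{CV} A.~Coja-Oghlan, D.~Vilenchik: Chasing the $k$-colorability threshold. Proc.\ 54th FOCS (2013) 380--389.

\bibitem{CZ} A.~Coja-Oghlan, L.~Zdeborov\'a: The condensation transition in random hypergraph 2-coloring. Proc.\ 23rd SODA (2012) 241--250.

\bibitem{Friedgut} E.~Friedgut, with an appendix by J.~Bourgain: Sharp thresholds of graph properties, and the $k$-SAT problem. J.\ Amer.\ Math.\ Soc.\ {\bf12} (1999) 1017--1054.

\bibitem{GM} A.~Gerschenfeld, A.~Montanari: Reconstruction for models on random graphs. Proc.\ 48th FOCS (2007) 194--204.

\bibitem{pnas} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian, L.~Zdeborov\'a: Gibbs states and the set of solutions of random constraint satisfaction problems. Proc.\ Natl.\ Acad.\ Sci.\ {\bf104} (2007) 10318--10323.

\bibitem{Marton} K.~Marton: A simple proof of the blowing-up lemma. IEEE Trans.\ Inform.\ Theory {\bf32} (1986) 445--446.

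\bibitem{MRT} A.~Montanari, R.~Restrepo, P.~Tetali: Reconstruction and clustering in random constraint satisfaction problems. SIAM J.\ Discrete Math.\ {\bf25} (2011) 771--808.

\bibitem{ODonnell} R.~O'Donnell: Analysis of Boolean functions. Cambridge University Press (2014).

\bibitem{PW} Y.~Polyanskiy, Y.~Wu: Application of the information-percolation method to reconstruction problems on graphs. Math.\ Stat.\ Learn.\ {\bf2} (2020) 1--24.

\bibitem{SlySohn} A.~Sly, Y.~Sohn: Local geometry of NAE-SAT solutions in the condensation regime. arXiv:2305.17334 (2023).

\bibitem{ZK} L.~Zdeborov\'a, F.~Krzakala: Phase transitions in the coloring of random graphs. Phys.\ Rev.\ E {\bf76} (2007) 031131.

\end{thebibliography}

\end{document}
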